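\documentclass[a4paper,11pt]{amsart}

\usepackage[top=30truemm,bottom=25truemm,left=35truemm,right=35truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\title[Inversion of adjunction without the klt assumption]
{Inversion of adjunction for quotient singularities without the klt assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{setting}[thm]{Setting}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\age}{age}
\newcommand{\OO}{\mathcal{O}}
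\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\git}{/\!\!/}

\begin{document}

\begin{abstract}
We study precise inversion of adjunction for normal subvarieties that need not be klt.
For complete intersections in a $\mathbb{Q}$-Gorenstein quotient of affine space by a reductive group,
we give a necessary and sufficient condition for the formula to hold.
The condition is automatic if the group is connected, or is finite and generated by elements of age at most one.
We also prove the formula for every normal Cartier divisor on a variety that has a crepant resolution or,
more generally, a relative minimal model with complete intersection singularities.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Inversion of adjunction compares the singularities of a variety along a divisor with those of the divisor itself.
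Its precise form, the PIA conjecture, is an equality of minimal log discrepancies.
The ground field $k$ is algebraically closed of characteristic zero.

\begin{conj}[PIA conjecture, {\cite[17.3.1]{K92}}]\label{conj:PIA}
Consider a log pair $(X,\fa)$ with $\dim X\ge2$ and a normal Cartier prime divisor $D$ with $\fa\OO_D\neq0$.
At every closed point $x\in D$, we have
\[
\mld_x\bigl(X,\fa\OO_X(-D)\bigr)=\mld_x(D,\fa\OO_D).
\]
\end{conj}

The positive results so far are these.
\begin{itemize}
\item[(\ref{conj:PIA}.1)] $X$ is smooth \cite{EMY03}, or a local complete intersection (l.c.i.) \cite{EM04}.
\item[(\ref{conj:PIA}.2)] $D$ is klt and $X$ is a complete intersection in a finite quotient of $\mathbb{A}^N$.
This is the theorem of Nakamura and Shibata \cite{NS22}, extended in \cite{NS25,NS26a}.
\item[(\ref{conj:PIA}.3)] $\dim X\le4$, or the left-hand side is less than one \cite{NS26d}.
\item[(\ref{conj:PIA}.4)] $D$ is klt, or the pair is dlt.
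Gongyo, Nakamura and Shibata \cite{GNS} deduce this from the lower semi-continuity (LSC) conjecture,
proofs of which have been announced by Landi \cite{Lan} and Liu \cite{Liu}.
\end{itemize}
If $D$ is not klt, the conjecture can fail in every dimension at least five \cite{NS26b}.
For finite quotients, the failure is analysed in \cite{NS26c} by means of virtually free actions.

This paper concerns divisors that are not klt.
We remove the klt assumption from the theorem of \cite{NS22}, replace it by a condition that is necessary and sufficient,
and allow the group to be reductive.

Let $G\subset\mathrm{GL}_N(k)$ be a reductive group, not necessarily connected, and let
$\pi\colon\mathbb{A}^N\to X:=\mathbb{A}^N\git G$ be the quotient.
We say that $G$ acts \textit{freely in codimension one} if $\pi$ is a principal $G$-bundle over an open subset
$X^\circ$ such that $\mathbb{A}^N\setminus\pi^{-1}(X^\circ)$ has codimension at least two.
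If moreover $X$ is $\mathbb{Q}$-Gorenstein and $x=\pi(0)$, we call $x\in X$ a \textit{reductive quotient singularity}.

An arc not contained in $X_{\rm sing}$ has a monodromy in $G/G^0$, and so does a prime divisor over $X$.
Let $\Pi$ be the quotient of $G/G^0$ by the monodromies of all divisors with log discrepancy at most one.
The image of a monodromy is a conjugacy class of $\Pi$, which we call the \textit{class} of the arc or of the divisor.
If $G$ is connected, then $\Pi$ is trivial. If $G$ is finite, then
\[
\Pi=G/\langle\gamma\in G\mid\age(\gamma)\le1\rangle .
\]
A normal complete intersection $Y\subset X$ \textit{represents} a class if some $k$-arc on $Y$,
centered at $x$ and not contained in $Y_{\rm sing}$, has this class.

\begin{thm}\label{thm:criterion}
Let $x\in X$ be a reductive quotient singularity.
Let $Y\ni x$ be a normal subvariety of positive dimension and of codimension $c\ge1$, defined near $x$ by $f_1,\ldots,f_c$.
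Let $\fa$ be an $\mathbb{R}$-ideal sheaf on $X$ with $\fa\OO_Y\ne0$, and put $\fb:=(f_1\cdots f_c)\fa$.
Consider the equality
\begin{equation}\label{eq:main}
\mld_x(X,\fb)=\mld_x(Y,\fa\OO_Y).
\end{equation}
\begin{enumerate}
\item If $Y$ represents every class of $\Pi$, in particular if $\Pi$ is trivial, then \eqref{eq:main} holds.
\item If $(X,\fb)$ is log canonical at $x$, then \eqref{eq:main} holds if and only if
$Y$ represents the class of some divisor computing $\mld_x(X,\fb)$.
\end{enumerate}
\end{thm}

The same method applies to singularities that are not quotients. The next theorem covers both situations.

\begin{thm}\label{thm:PIA}
Let $X$ be a variety, and let $Y\subset X$ be a normal subvariety of codimension $c\ge0$ and dimension at least two,
defined by $c$ equations near a closed point $x$.
Let $D\ni x$ be a normal Cartier prime divisor on $Y$, and let $\fa$ be an $\mathbb{R}$-ideal sheaf on $Y$ with $\fa\OO_D\neq0$.
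Assume one of the following.
\begin{enumerate}
\item $x\in X$ is a reductive quotient singularity and $D$ represents every class of $\Pi$.
This holds for every $D$ if $G$ is connected, or if $G$ is finite and generated by elements of age at most one.
\item $X$ is klt, and there is a proper birational morphism $g\colon U\to X$ from a normal l.c.i.\ variety with $K_U\le g^*K_X$.
\end{enumerate}
Then
\[
\mld_x\bigl(Y,\fa\OO_Y(-D)\bigr)=\mld_x(D,\fa\OO_D).
\]
\end{thm}

If $G$ is finite and $D$ is klt, then $D$ represents every class by \cite[Claim 5.2]{NS22}.
So case (1) contains the main theorem of \cite{NS22}. Case (2) with $X$ smooth is the theorem of \cite{EM04}.

For finite $G$, the principle that the obstruction is the absence of arcs with a given monodromy in $G$
is due to Nakamura and Shibata \cite{NS22,NS26b,NS26c}.
What is new in that case is that only the image in $\Pi$ matters.
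For instance, the cubic cone in \cite[Remark 5.3]{NS22} has no nonconstant arc with monodromy $\frac13(0,1,2)$.
This element has age one, so it does not obstruct the formula.

Case (2) leads to a statement in which neither $X$ nor $D$ has to be klt.

\begin{cor}\label{cor:minimal}
Conjecture \ref{conj:PIA} holds if there is a projective birational morphism $U\to X$ such that
$U$ has canonical l.c.i.\ singularities and $K_U$ is nef over $X$.
\end{cor}

We also obtain semi-continuity in families with non-klt fibers (Corollary \ref{cor:family}), which is false in general by \cite{NS26b}.
None of our proofs uses the announced solutions of the LSC conjecture.

The group $\Pi$ is the fundamental group of the smooth locus of a terminalization of $X$ (Remark \ref{rmk:Pi}).
It is natural to ask whether Theorem \ref{thm:criterion} holds for every klt singularity, with $\Pi$ defined locally in this way.
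We do not settle this question.

Let us describe the proof.
Ein, Musta\c{t}\u{a} and Yasuda \cite{EMY03} cut the closure of the set of arcs of a divisor $E$ by the equations of $Y$,
and estimate the dimension by Krull's theorem.
This requires a finite-dimensional model of the arc space, and it requires the intersection to be non-empty.

For the first point we use the model of Grinberg, Kazhdan and Drinfeld \cite{GK00,Dri}, which exists on any variety.
In this model an arc is deformed as a small disc, and the deformed disc may meet the singular locus at further points.
These are the \textit{returns} of \cite{FP12}.
A return along a divisor $F$ changes the dimension by $1-a_F(X)$.
Our main observation is that returns with $a_F(X)\le1$ therefore do no harm to the estimate (Theorem \ref{thm:key}),
although they do change the monodromy.

For the second point we construct deformations of arcs, or \textit{wedges} \cite{LJ80}, that have only such returns.
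On a quotient singularity they come from $G$-bundles on a punctured line.
In case (2) of Theorem \ref{thm:PIA} they come from the chains of rational curves given by Hacon and McKernan \cite{HM07}.

Section \ref{sec:pre} contains the definitions, and Section \ref{sec:key} the dimension estimate.
The wedges are constructed in Sections \ref{sec:quot} and \ref{sec:lci}.
The results stated above are deduced in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation and log pairs}
The letter $L$ denotes an algebraically closed field containing $k$.
Log pairs $(X,\fa)$, log discrepancies $a_E(X,\fa)$ and $\mld_x(X,\fa)\in\mathbb{R}_{\ge0}\cup\{-\infty\}$ are as in \cite[Section 2]{NS22}.
In particular, the variety of a log pair is normal and $\mathbb{Q}$-Gorenstein.
A prime divisor $E$ with center $x$ \textit{computes} $\mld_x(X,\fa)$ if $a_E(X,\fa)$ equals $\mld_x(X,\fa)$ or is negative.

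For a valuation $w=p\ord_F$ with $p\in\mathbb{Z}_{\ge0}$, we put $a_w(X):=p\,a_F(X)$.
Let $X'\to X$ be a resolution, and let $\sum_jE_j$ be a simple normal crossing (snc) divisor containing the exceptional locus.
Since $(X',\sum_jE_j)$ is log canonical, we have
\begin{equation}\label{eq:snc}
a_w(X)\ge\sum_jw(E_j)\,a_{E_j}(X).
\end{equation}

\subsection{Arcs and wedges}
Let $X$ be a normal $\mathbb{Q}$-Gorenstein variety.
An \textit{arc} is a $k$-morphism $\eta\colon\Spec L[[t]]\to X$. We identify it with its extensions to larger fields.
It is \textit{nondegenerate} if its generic point maps to $X_{\rm reg}$.
It is \textit{of type $E$}, for a prime divisor $E$ over $X$, if $\ord_\eta=\ord_E$.

\begin{lem}\label{lem:type}
For each $E$ there is an integer $M$ such that any arc congruent modulo $t^M$ to an arc of type $E$ is of type $E$.
\end{lem}
\begin{proof}
We may assume that $X$ is affine.
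Take a smooth birational model $\Spec k[X][g_1/g_0,\ldots,g_p/g_0]$ on which $E$ is a divisor.
An arc is of type $E$ exactly when it lifts to this model and meets $E$ transversally at its generic point.
This depends only on the lift modulo $t^2$. Hence $M=\ord_E(g_0)+2$ works.
\end{proof}

A \textit{wedge} is a $k$-morphism $\phi\colon\Spec L[[s,t]]\to X$, and its \textit{special arc} is $\phi(0,t)$.
Let $L'$ be the algebraic closure of $L((s))$.
For each $z\in L'$ of positive $s$-adic valuation, including $z=0$, we have an arc
\[
\phi_z(t):=\phi(s,z+t)\colon\Spec L'[[t]]\to X.
\]
If the special arc is nondegenerate, then so is every $\phi_z$.

\begin{defi}\label{def:adj}
\begin{enumerate}
\item A \textit{chart} of $X$ is a dominant morphism $g\colon U\to X$ from a variety with canonical l.c.i.\ singularities such that
$g(U_{\rm sing})\subset X_{\rm sing}$ and the following holds.
For every prime divisor $P$ over $U$ with $a_P(U)=1$, the restriction $w$ of $\ord_P$ to $k(X)$ satisfies $a_w(X)\le1$.
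\item An arc on $X$ is \textit{mild} if it lifts to a chart.
\item Let $E$ be a prime divisor over $X$ whose center is a closed point $x$.
The arcs \textit{adjacent to $E$} form the smallest collection with the following two properties.
It contains the arcs of type $E$.
It contains the special arc of a wedge $\phi$ whenever it contains $\phi_0$ and all $\phi_z$ with $z\neq0$ are mild.
\end{enumerate}
\end{defi}

If $U$ is smooth, the condition in (1) involves only the prime divisors on $U$.
For example, $X_{\rm reg}$ is a chart.
If $a_F(X)\le1$, we get a chart by taking a resolution on which $F$ appears and deleting the other exceptional divisors.
So arcs of type $F$ are mild.
Arcs adjacent to $E$ are centered at $x$, and adjacency is unaffected by shrinking $X$ around $x$.

\subsection{Adjunction on a resolution}\label{subsec:adj}

\begin{setting}\label{set}
Let $X$ be an affine normal $\mathbb{Q}$-Gorenstein variety of dimension $n$, and let $x\in X$ be a closed point.
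Let $f_1,\ldots,f_c\in\fm_x$, with $c\ge1$, define a subscheme $Y$ that is a normal variety of dimension $n-c\ge1$.
Let $\fa=\prod_\nu\fa_\nu^{\lambda_\nu}$ be an $\mathbb{R}$-ideal with $\fa\OO_Y\neq0$, and put $\fb:=(f_1\cdots f_c)\fa$.
Let $Y^\circ$ be the complement in $Y_{\rm reg}$ of $x$ and of the cosupport of $\fa$.
\end{setting}

At a point of $Y_{\rm reg}$, the variety $X$ is smooth and the $f_i$ are part of a regular system of parameters.
Hence $K_Y=K_X|_Y$.
Given a point of $Y^\circ$, not necessarily closed, we can choose $h\in\fm_x$ not vanishing there such that
on $X_h=\{h\ne0\}$ the following hold:
$X$ is smooth, $\fa$ is trivial, and the divisors $\operatorname{div}(f_i)$ are smooth and meet transversally.

Take a projective resolution $\mu\colon X'\to X$ that is an isomorphism over $X_h$ and makes $\fm_x$ and the $\fa_\nu$ invertible.
Let $H=\sum_jE_j$ be the reduced preimage of $\{h=0\}$, and let $D_i$ be the closure of $\operatorname{div}(f_i)\cap X_h$.
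We choose $\mu$ so that $H+\sum_iD_i$ is snc.
We may also arrange that a given divisor with center $x$ is one of the $E_j$.
The strict transform of $Y$ is $Y':=\bigcap_iD_i$.

For a vector $v=(v_j)$ of non-negative integers, put
\[
|v|:=\sum_jv_j,\qquad a(v):=\sum_jv_j\,a_{E_j}(X),\qquad v(g):=\sum_jv_j\ord_{E_j}(g),
\]
where $g$ is a function, an $\mathbb{R}$-ideal or a $\mathbb{Q}$-Cartier divisor on $X$.
An arc $\eta$ with $\ord_\eta h<\infty$ lifts uniquely to $X'$.
The orders of the lift along the $E_j$ form its \textit{contact vector} $v_\eta$.

\begin{lem}\label{lem:adj}
\begin{enumerate}
\item If $v(\fm_x)>0$ and $Y'$ meets $\bigcap_{v_j>0}E_j$, then
$\mld_x(Y,\fa\OO_Y)\le a(v)-v(\fb)$.
\item We have $\mld_x(X,\fb)\le\mld_x(Y,\fa\OO_Y)$.
If equality holds and $(X,\fb)$ is log canonical at $x$, then some $E_j$ computing $\mld_x(X,\fb)$ meets $Y'$.
\end{enumerate}
\end{lem}
\begin{proof}
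By adjunction, each component of $E_j\cap Y'$ has log discrepancy $a_{E_j}(X,\fb)$ with respect to $(Y,\fa\OO_Y)$.
In (1), the monomial valuation on $Y'$ with weights $v_j$ is $p\ord_F$ for some $p\geq 1$ and some $F$ with center $x$.
Since $p\,a_F(Y,\fa\OO_Y)=a(v)-v(\fb)$, we get (1).

For (2), we may assume that $(X,\fb)$ is log canonical.
Then $\mld_x(Y,\fa\OO_Y)$ is the minimum of $a_{E_j}(X,\fb)$ over those $E_j$ that have center $x$ and meet $Y'$.
\end{proof}

\section{Adjacency and inversion of adjunction}\label{sec:key}

The aim of this section is the following theorem, which holds on any normal $\mathbb{Q}$-Gorenstein variety.

\begin{thm}\label{thm:key}
In Setting \ref{set}, let $E$ be a prime divisor over $X$ with center $x$.
Let $\beta_0$ be a $k$-arc on $Y$ centered at $x$ whose generic point lies in $Y^\circ$.
Suppose that for every $M$ there are an arc $\beta$ on $X$ with $\beta\equiv\beta_0 \pmod{t^M}$ and an integer $p\ge1$
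such that $\beta(t^p)$ is adjacent to $E$. Then
\[
\mld_x(Y,\fa\OO_Y)\le a_E(X,\fb).
\]
\end{thm}

\subsection{A finite-dimensional model}
Shrink $X$ so that $rK_X\sim0$ for some $r\ge1$, and embed it in $\mathbb{A}^N$.
We can split the coordinates as $(\bx,\by)\in\mathbb{A}^n\times\mathbb{A}^{N-n}$
and choose $\mathbf{F}=(F_1,\ldots,F_{N-n})$ in the ideal of $X$
so that the matrix $J:=\partial\mathbf{F}/\partial\by$ is invertible at the generic point of $\beta_0$.

Choose $h$ and $\mu$ as in Subsection \ref{subsec:adj}, with $\ord_{\beta_0}h<\infty$ and with $E$ among the $E_j$.
We take $h$ to be a polynomial of the form $h_1\det J$, where $h_1$ vanishes on the components of $\{\mathbf{F}=0\}$ other than $X$.
Then $X_h=\{\mathbf{F}=0,\ h\ne0\}$, and $\bx\colon X_h\to\mathbb{A}^n$ is \'etale.
The divisor $R:=\operatorname{div}(dx_1\wedge\cdots\wedge dx_n)$ on $X$ is effective and supported on $\{h=0\}$, and $rR$ is principal.

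Fix $\kappa\ge1$ with $\ord_{E_j}f_i\le\kappa\ord_{E_j}h$ for all $i$ and $j$.
Take $M$ larger than $\kappa\ord_{\beta_0}h$ and than all the numbers $w_i:=\ord_Ef_i$.
Take $\beta$ and $p$ as in the theorem, and put $d_0:=p\ord_{\beta_0}h$ and $m:=pM$. Then
\begin{equation}\label{eq:beta}
\ord_{\beta(t^p)}h=d_0,\qquad\ord_{\beta(t^p)}f_i\ge m,\qquad m>\kappa d_0,\qquad m>w_i.
\end{equation}

From now on, all orders of $h$ are at most $d_0$, so only finitely many contact vectors occur.
The arcs on $X$ with a given contact vector form a cylinder \cite[Section 6]{EM09}.
We fix an integer $l\ge2$ that is sufficiently large with respect to all these data.
In particular, $l>m$, $l>\ord_E\fa_\nu$, and $v_\eta$ depends only on $\eta$ modulo $t^l$.

For $1\le d\le d_0$, consider the affine space whose $L$-points are the triples $\xi=(q,\bx,\by)$ with
\[
q\in L[t]\text{ monic of degree }d,\qquad\bx\in\bigl(L[t]/(q^{l+1})\bigr)^n,\qquad\by\in\bigl(L[t]/(q^l)\bigr)^{N-n}.
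\]
Let $Z_d$ be the subset defined by the following condition.
At each root $z$ of $q$, the pair $(\bx,\by)$ is the truncation of an arc $\xi_z$ on $X$ in the parameter $t-z$
with $\ord_{\xi_z}h=\ord_zq$.
The contact vector of $\xi_z$ depends only on $\xi$, and we denote it by $v_z$.
An arc $\eta$ with $\ord_\eta h=d$ determines a point $[\eta]\in Z_d$ with $q=t^d$.

The next lemma is Drinfeld's argument \cite{Dri}.

\begin{lem}\label{lem:Z}
The set $Z_d$ is locally closed, and the map $\xi\mapsto(q,\bx)$ has finite fibers on $Z_d$.
\end{lem}
\begin{proof}
Represent $\bx$ and $\by$ by polynomials of least degree. We claim that $Z_d$ is defined by the conditions
\[
q\mid h(\bx,\by),\qquad\gcd\bigl(q,\,h(\bx,\by)/q\bigr)=1,\qquad
\bigl(h_1\operatorname{adj}(J)\,\mathbf{F}\bigr)(\bx,\by)\equiv0\pmod{q^{l+1}}.
\]
Work in $L[[t-z]]$ for a root $z$ of $q$.
Under the first two conditions, $qJ^{-1}$ is integral, and the third condition says that $J^{-1}\mathbf{F}\equiv0\pmod{q^l}$.
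By Taylor's formula, this holds for the truncation of an arc on $X$.

Conversely, suppose that it holds. Since $l\ge2$, the map
$\by'\mapsto\by'-J(\bx,\by)^{-1}\mathbf{F}(\bx,\by')$ is a contraction of the set of $\by'\equiv\by\pmod{q^l}$.
Its fixed point gives an arc on $X$ with the given polynomial $\bx$.
This proves the claim. It also proves the finiteness, because $X_h\to\mathbb{A}^n$ is quasi-finite.
\end{proof}

We give $Z_d$ its reduced structure and put
\[
\delta(\xi):=n(l+1)d-\sum_zv_z(R).
\]

\begin{lem}\label{lem:dim}
\begin{enumerate}
\item The function $\delta$ is locally constant on $Z_d$.
\item Let $C$ be an irreducible cylinder of arcs on $X'$ with constant contact vector $v$, where $v(h)=d$.
If $l$ is large with respect to $C$, then $\{[\mu\circ\eta]\mid\eta\in C\}$ is an irreducible constructible subset of $Z_d$ of dimension
\[
\delta-a(v)-(\codim C-|v|).
\]
\end{enumerate}
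\end{lem}
\begin{proof}
(1) Write $rR=\operatorname{div}(g)$ and $gg'=h^b$ with $g,g'\in k[X]$. We may assume $l\ge b$.
Then $\sum_zv_z(g)$ is the dimension of $L[t]/(q^l,g(\bx,\by))$, so it is upper semi-continuous.
The same holds for $g'$. The sum of these two functions is the constant $bd$, so both are locally constant.

(2) The truncations of $C$ modulo $t^{(l+1)d}$ form an irreducible constructible set of dimension $n(l+1)d-\codim C$.
Map this set to the jets of $\mathbb{A}^n$ by $\bx\circ\mu$.
Along $C$, the Jacobian determinant of $\bx\circ\mu$ has order $b':=a(v)-|v|+v(R)$.
An arc on $\mathbb{A}^n$ has finitely many lifts to $C$.
By Hensel's lemma, as in \cite[Lemma 3.4]{DL99}, each non-empty fiber of our map is therefore a finite union of affine spaces of dimension $b'$.
The map factors through $Z_d$, and Lemma \ref{lem:Z} gives the formula.
\end{proof}

We shall use (2) for finitely many cylinders, which do not depend on $l$.

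\subsection{Mild arcs and adjacent arcs}
Let $v_E$ be the unit vector corresponding to $E$. Define
\begin{align*}
S_d^\circ&:=\{\xi\in Z_d\mid a(v_z)\le1\text{ for every root }z\},\\
T_d^\circ&:=\{\xi\in Z_d\mid q(0)=0,\ v_0=v_E,\ a(v_z)\le1\text{ for every root }z\ne0\}.
\end{align*}
Let $S_d$ and $T_d$ be their closures in $Z_d$.

\begin{lem}\label{lem:T}
\begin{enumerate}
\item Every irreducible component of $T_d$ has dimension at least $\delta-a_E(X)$.
\item A point $\xi\in Z_d$ lies in $T_d$ if and only if $q(0)=0$, $[\xi_0]\in T_{\ord_0q}$,
and $[\xi_z]\in S_{\ord_zq}$ for every root $z\ne0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The arcs on $X'$ with contact vector $v$ form a cylinder of pure codimension $|v|$.
By the Chinese remainder theorem, the truncated arcs at distinct roots can be chosen independently.
Each non-zero root also moves with one parameter.
By Lemma \ref{lem:dim}(2), $T_d^\circ$ is thus a finite union of irreducible constructible sets of dimensions
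\[
\delta-a_E(X)+\sum_{z\ne0}\bigl(1-a(v_z)\bigr)\ \ge\ \delta-a_E(X).
\]
For the same reason, $S_d^\circ$ is constructible.

(2) We may assume $q(0)=0$. Put $d(z):=\ord_zq$.
Let $\Omega\subset\prod_zZ_{d(z)}$ be the open set on which the polynomials $q_z$ are pairwise coprime and $q_z(0)\neq0$ for $z\ne0$.
The Chinese remainder theorem gives a map $\Phi\colon\Omega\to Z_d$.
It is a base change of the \'etale map $(q_z)\mapsto\prod q_z$, so it is open. We have
\[
\Phi^{-1}(T_d^\circ)=\Omega\cap\Bigl(T^\circ_{d(0)}\times\prod_{z\neq0}S^\circ_{d(z)}\Bigr).
\]
Preimages under an open map commute with closures, so the same identity holds without the circles.
Since $S_{d(z)}$ is invariant under translations of $t$, the assertion follows.
\end{proof}

\begin{lem}\label{lem:mild}
If $\eta$ is mild and $\ord_\eta h=d$, then $[\eta]\in S_d$.
\end{lem}
\begin{proof}
Let $\eta$ lift to a chart $g\colon U\to X$, and put $n':=\dim U$.
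After shrinking, $U$ is a complete intersection in some $\mathbb{A}^{N'}$.
It is smooth where $h\neq0$, so its Jacobian ideal contains a power of $h$.
Take a resolution $U'\to U$ that is an isomorphism over $U_h$, maps to $X'$, makes the Jacobian ideal invertible,
and makes $\{h=0\}$ snc.
Arcs on $U$ then have contact vectors $v'$ on $U'$. We define $a_U(v')$ in the same way as $a(v)$.

We recall the following from \cite[Sections 4, 6 and 9]{EM09}.
Let $b$ be the order of the Jacobian ideal along a jet modulo $t^\nu$ of the complete intersection $U$, where $\nu\gg b$.
The jet agrees with an arc modulo $t^{\nu-b}$.
The jets with the same truncation modulo $t^{\nu-b}$ form an affine space of dimension $(n'+1)b$.
The cylinder of arcs with contact vector $v'$ has codimension $a_U(v')+b$.
It follows that, for $\nu\gg0$, the jets modulo $t^\nu$ with contact vector $v'$ form a set of dimension $n'\nu-a_U(v')$.

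For $l'\gg l$, let $W$ be the scheme of pairs $(q,u)$, where $q$ is monic of degree $d$,
$u$ is a point of $U$ modulo $q^{l'}$, and $h(u)$ is $q$ times a unit.
It is open in a subscheme defined by $(N'-n')l'd+d$ equations in an affine space of dimension $N'l'd+d$.
So every component of $W$ has dimension at least $n'l'd$.
On the other hand, the locus with given contact vectors $v'_z$ at the roots has dimension
\[
n'l'd+\sum_z\bigl(1-a_U(v'_z)\bigr).
\]
As $U$ is canonical, we conclude that at a general point of each component of $W$,
every $v'_z$ is the unit vector of a divisor $P$ with $a_P(U)=1$.

The map $(q,u)\mapsto(q,g(u))$ sends $W$ to $Z_d$, and $[\eta]$ lies in its image.
By the definition of a chart and \eqref{eq:snc}, it sends a dense subset of $W$ into $S_d^\circ$.
\end{proof}

\begin{lem}\label{lem:adjT}
If $\eta$ is adjacent to $E$ and $\ord_\eta h=d$, then $[\eta]\in T_d$.
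\end{lem}
\begin{proof}
This is clear for arcs of type $E$.
Let $\eta$ be the special arc of a wedge $\phi$ such that the lemma holds for $\phi_0$ and the other $\phi_z$ are mild.
By Weierstrass preparation, $h(\phi)$ is a unit times a distinguished polynomial $q\in L[[s]][t]$ of degree $d$.
Weierstrass division by powers of $q$ turns $\phi$ into an $L[[s]]$-point of the affine space containing $Z_d$.
Its closed point is $[\eta]$.
Its geometric generic point $\xi$ lies in $Z_d$, with $\xi_z=\phi_z$.
By Lemmas \ref{lem:T}(2) and \ref{lem:mild}, we have $\xi\in T_d$.
Since $T_d$ is closed in $Z_d$, we get $[\eta]\in T_d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
The closed conditions
\begin{equation}\label{eq:closed}
\ord_{\xi_0}\fm_x\ge1,\qquad\ord_{\xi_0}\fa_\nu\ge\ord_E\fa_\nu,\qquad\ord_{\xi_0}f_i\ge w_i
\end{equation}
hold on $T_d^\circ$, and hence on $T_d$.
Let $T'_d\subset T_d$ be the locus where $\ord_{\xi_0}f_i\ge m$ for all $i$.
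It is defined by $\sum_i(m-w_i)$ equations.
By \eqref{eq:beta} and Lemma \ref{lem:adjT}, $T'_{d_0}$ is non-empty.

Choose the smallest $d$ with $T'_d\ne\emptyset$.
If $\xi\in T'_d$, then $[\xi_0]\in T'_{\ord_0q}$ by Lemma \ref{lem:T}(2). So $q=t^d$ on all of $T'_d$.
Let $\Sigma$ be an irreducible component of $T'_d$.
Lemma \ref{lem:T}(1) and Krull's theorem give
\begin{equation}\label{eq:lower}
\dim\Sigma\ge\delta-a_E(X)-\sum_i(m-w_i).
\end{equation}

Let $v$ be the contact vector at a general point of $\Sigma$. We have $v(f_i)\le\kappa d<m$.
So a general point of $\Sigma$ comes from an arc on $X'$ that has contact vector $v$ and has order at least $m-v(f_i)>0$ along each $D_i$.
In particular, $Y'$ meets $\bigcap_{v_j>0}E_j$.
Such arcs form a cylinder of pure codimension $|v|+\sum_i(m-v(f_i))$. Lemma \ref{lem:dim}(2) gives
\begin{equation}\label{eq:upper}
\dim\Sigma\le\delta-a(v)-\sum_i\bigl(m-v(f_i)\bigr).
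\end{equation}
By Lemma \ref{lem:dim}(1), $\delta$ has the same value in \eqref{eq:lower} and \eqref{eq:upper}. Hence
\[
a(v)-\sum_iv(f_i)\le a_E(X)-\sum_iw_i.
\]
By \eqref{eq:closed}, we also have $v(\fa)\ge\ord_E\fa$ and $v(\fm_x)>0$.
Thus $a(v)-v(\fb)\le a_E(X,\fb)$, and Lemma \ref{lem:adj}(1) finishes the proof.
\end{proof}

\section{Wedges on reductive quotient singularities}\label{sec:quot}

Let $x\in X=V\git G$ be a reductive quotient singularity, where $V=\mathbb{A}^N$.
It is klt by \cite{Sch05}.
Every prime divisor on $V$ meets $\pi^{-1}(X^\circ)$, and $\pi$ is smooth there. So $\pi\colon V\to X$ is a chart.

\subsection{Monodromy and twisted arcs}
Fix primitive roots of unity $\zeta_m\in k$ with $\zeta_{mm'}^{m'}=\zeta_m$.
Put $\Gamma:=G/G^0$, and write $\bar\gamma\in\Gamma$ for the image of $\gamma\in G$.
Let $\gamma^m=1$.
A point $\alpha$ over $L((t^{1/m}))$ of a $G$-scheme over $L((t))$ is \textit{$\gamma$-twisted} if
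\[
\alpha(\zeta_mt^{1/m})=\gamma\,\alpha(t^{1/m}).
\]
Every $\Gamma$-torsor over $L((t))$ has a $\bar\gamma$-twisted point for some $\bar\gamma\in\Gamma$, unique up to conjugacy.
This element is its \textit{monodromy}.

The cover $V\git G^0\to X$ is a $\Gamma$-torsor over $X^\circ$, and hence over $X_{\rm reg}$ by purity.
This defines the monodromy of a nondegenerate arc.
By Hensel's lemma, the monodromy does not change when the arc is perturbed to sufficiently high order.
The monodromy of a divisor $F$ is that of the arcs of type $F$.
We have $\Pi=\Gamma/\Gamma_1$, where $\Gamma_1$ is the normal subgroup generated by the monodromies of
the exceptional divisors $F$ with $a_F(X)\le1$.
There are finitely many such $F$ by \cite[Proposition 2.36]{KM98}.
So each of them is invariant under the action of $\mathbb{G}_m$ on $X$ induced by scaling $V$.

\begin{rmk}\label{rmk:Pi}
(1) Let $G$ be finite. A divisor $F$ with monodromy $\gamma$ has $a_F(X)\ge\age(\gamma)$.
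Conversely, the monomial valuation attached to $\gamma\ne1$ is $p\ord_F$,
where $p\,a_F(X)=\age(\gamma)$ and $\gamma$ is the $p$-th power of the monodromy of $F$ (see \cite{IR96}).
This gives the formula for $\Pi$ in the introduction.

(2) Since $\pi^{-1}(X^\circ)$ is simply connected, $\Gamma$ is the fundamental group of $X^\circ$.
A terminalization extracts exactly the exceptional divisors with $a_F(X)\le1$.
By purity, $\Pi$ is the fundamental group of its smooth locus.
\end{rmk}

A $\gamma$-twisted point $\alpha\in V(L[[t^{1/m}]])$ is called a \textit{$\gamma$-twisted arc}.
It has the form $\sum_{j\ge0}b_jt^{j/m}$ with $\gamma b_j=\zeta_m^jb_j$, and $\pi(\alpha)$ is an arc on $X$.
If $\pi(\alpha)$ is nondegenerate, its monodromy is $\bar\gamma$.
For finite groups, the next lemma is due to Denef and Loeser \cite{DL02}.
The use of \cite{ER21} to lift arcs in general is due to Satriano and Usatine; see the account in \cite{Lan}.

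\begin{lem}\label{lem:lift}
Let $\eta$ be an arc over $L$ whose generic point lies in $X^\circ$.
Then $\eta=\pi(\alpha)$ for a $\gamma$-twisted arc $\alpha$, where $\gamma\in G(L)$ has finite order.
If $\eta$ is centered at $x$, we can take $\alpha(0)=0$.
\end{lem}
\begin{proof}
By Kirwan's partial desingularization, in the form \cite[Theorem 2.11]{ER21}, there is a morphism $\mathcal{X}\to[V/G]$
that is an isomorphism over $X^\circ$, where $\mathcal{X}$ is a Deligne--Mumford stack proper over $X$.
For some $m$, the arc $\eta$ lifts to $\Spec L[[t^{1/m}]]\to\mathcal{X}$.
As $\mathcal{X}$ is separated, the descent datum at the generic point extends.
We obtain a $\mu_m$-equivariant $G$-torsor over $L[[t^{1/m}]]$ with an equivariant map to $V$.

The torsor is trivial, so the action of $\mu_m$ is given by a cocycle in $G(L[[t^{1/m}]])$.
The kernel of the reduction to $G(L)$ is pro-unipotent.
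Hence the cocycle is cohomologous to a homomorphism $\mu_m\to G(L)$. This gives $\alpha$ and $\gamma$.

Suppose $\pi(\alpha(0))=x$.
For a point fixed by $\gamma$, the orbit under the centralizer $Z_G(\gamma)$ is closed if and only if the $G$-orbit is closed \cite{Lun75}.
So $0$ lies in the closure of $Z_G(\gamma)\cdot\alpha(0)$.
By the Hilbert--Mumford criterion, there is a one-parameter subgroup $\lambda$ of $Z_G(\gamma)$ with $\lim_{u\to0}\lambda(u)\alpha(0)=0$.
Let $m'$ be a large multiple of $m$.
Then $\lambda(t^{1/m'})\alpha$ is a $\lambda(\zeta_{m'})\gamma$-twisted arc that vanishes at $t=0$ and lifts $\eta$.
\end{proof}

\subsection{Construction of wedges}

\begin{prop}\label{prop:quot}
Let $E$ be a prime divisor over $X$ with center $x$.
Let $\beta$ be an arc centered at $x$ whose generic point lies in $X^\circ$.
If $E$ and $\beta$ have the same class in $\Pi$, then $\beta(t^p)$ is adjacent to $E$ for some $p\ge1$.
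\end{prop}

\begin{proof}
\textit{Step 1: local data.}
Since $\Gamma$ is finite, the monodromy of $\beta$ can be written as $c_0c_1\cdots c_r$.
Here $c_0$ is conjugate to the monodromy of $E$, and for $i\ge1$,
$c_i$ is conjugate to the monodromy of an exceptional divisor $F_i$ with $a_{F_i}(X)\le1$.

Over a large field $L$, choose an arc $\eta_0$ of type $E$ and arcs $\eta_i$ of type $F_i$.
By Lemma \ref{lem:lift}, each $\eta_i$ lifts to a $\gamma_i$-twisted arc $\alpha_i$, and $\beta$ lifts to a $\gamma$-twisted arc $\tilde\beta$,
with $\alpha_0(0)=\tilde\beta(0)=0$.
Let $m$ be a common multiple of the orders of $\gamma$ and the $\gamma_i$.
Let $M$ satisfy Lemma \ref{lem:type} for $E$ and for all the $F_i$.

\smallskip
\textit{Step 2: a vector bundle on the line.}
By the Riemann existence theorem, there is a $\Gamma$-torsor over $L(u)$ with monodromy $\bar\gamma_i$ at $u=i$ for $0\le i\le r$,
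with monodromy $\bar\gamma^{-1}$ at $u=\infty$, and with no other ramification.

For a perfect field $K$ of dimension at most one, the map $H^1(K,G)\to H^1(K,\Gamma)$ is bijective
\cite[III.2.4, Corollary 3]{Ser97}.
Apply this to $L(u)$ and to its completions.
We get a $G$-torsor $P$ over $L(u)$ that has a $\gamma_i$-twisted point at $u=i$ and a $\gamma^{-1}$-twisted point at $u=\infty$,
and is trivial over the completion at every other place.

Let $V_P$ be the $N$-dimensional $L(u)$-vector space of equivariant morphisms $P\to V$.
The torsor $P$ extends over a dense open subset of $\mathbb{A}^1_L\setminus\{0,\ldots,r\}$, and there $V_P$ extends to the associated vector bundle.
At each remaining place, evaluation at a chosen twisted or untwisted point of $P$
identifies the completion of $V_P$ with the twisted or untwisted Laurent series in $V$.
The arcs form a lattice in this space.
These lattices define a vector bundle $\mathcal{V}$ on $\mathbb{A}^1_L$ with generic fiber $V_P$.

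The formal sections of $\mathcal{V}$ at $u=i$ are the $\gamma_i$-twisted arcs in the parameter $u-i$.
At any other geometric point, they are the ordinary arcs on $V$.
The invariant functions define a morphism $\Theta\colon\mathcal{V}\to X$, which agrees with $\pi$ under these identifications.
At $u=\infty$, an element of $V_P$ has an expansion in descending powers of $u^{1/m}$.
The coefficient $b$ of $u^{j/m}$ is subject to the condition $\gamma b=\zeta_m^jb$.

\smallskip
\textit{Step 3: the wedge.}
By the Riemann--Roch theorem, there is $j_0\geq1$ with the following property for all $j\ge j_0$.
Among the global sections of $\mathcal{V}$ that are $O(u^{j/m})$ at infinity,
we can prescribe arbitrarily the coefficient of $u^{j/m}$ in its eigenspace and the classes modulo $(u-i)^M$ for $0\le i\le r$.

Take $p\ge j_0$ with $p\equiv1\pmod m$.
Then $\tilde\beta(t^p)=\sum_{j\ge j_0}b_jt^{j/m}$ is again $\gamma$-twisted.
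Choose sections $\Psi_j=b_ju^{j/m}+(\text{lower terms})$ so that the series $\Psi:=\sum_{j\ge j_0}s^j\Psi_j$ satisfies
\begin{equation}\label{eq:jets}
\Psi\equiv\alpha_0(s^{mj_0}u)\pmod{u^M},\qquad
\Psi\equiv s^{j_0}\alpha_i(u-i)\pmod{(u-i)^M}\quad(1\le i\le r).
\end{equation}
The first congruence can be arranged because $\alpha_0(0)=0$, so that its right-hand side is divisible by $s^{j_0}$.

Let $g\in k[V]^G$. Then $g(\Psi)=\sum_js^jg_j(u)$, where $g_j\in L[u]$ has degree at most $j/m$.
The coefficient of $u^{j/m}$ in $g_j$ is the coefficient of $t^{j/m}$ in $g(\tilde\beta(t^p))$.
So the substitution $u=t/s^m$ turns $g(\Psi)$ into an element of $L[[s,t]]$, whose value at $s=0$ is $g(\beta(t^p))$.
Therefore $\phi:=\Theta(\Psi)|_{u=t/s^m}$ is a wedge with special arc $\beta(t^p)$.

\smallskip
\textit{Step 4: the arcs $\phi_z$.}
In a fixed trivialization of $\mathcal{V}$, the entries of $\Psi_j$ are polynomials of degree at most $j/m$ plus a constant.
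So the entries of $\Psi|_{u=t/s^m}$ lie in $L[[s,t]][1/s]$.
It follows that $\phi_z$ is the image under $\Theta$ of a formal section of $\mathcal{V}$ over $L'$ at the point $u=z/s^m$.
If this point is not one of $0,\ldots,r$, then $\phi_z$ lifts to $V$ and is mild.

By \eqref{eq:jets}, $\phi_0$ is congruent modulo $t^M$ to a reparametrization of $\eta_0$. So it is of type $E$.
For $z=is^m$ with $1\le i\le r$, the arc $\phi_z$ is congruent modulo $t^M$ to $s^{j_0}\cdot\eta_i(t/s^m)$,
where the dot is the action of $\mathbb{G}_m$.
As $F_i$ is invariant, $\phi_z$ is of type $F_i$, and hence mild.
Thus $\beta(t^p)$ is adjacent to $E$.
\end{proof}

\section{Wedges from chains of rational curves}\label{sec:lci}

The next lemma turns any rational curve in a fiber of a resolution into a wedge.
It is in the spirit of the construction of Ishii and Koll\'ar \cite[Section 4]{IK03}.
No positivity of the curve is needed, because we consider only arcs that are constant to high order.

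\begin{lem}\label{lem:transport}
Let $\mu\colon X'\to X$ be a morphism from a smooth variety to an affine variety.
Let $\rho\colon\mathbb{P}^1\to\mu^{-1}(x)$ be a morphism with $\rho(0)=y$ and $\rho(\infty)=y'$.
For each $M\geq1$ there is $M'$ with the following property.
If $\eta$ is an arc on $X'$ with $\ord_\eta\fm_{y'}\ge M'$, then $\mu\circ\eta$ is the special arc of a wedge $\phi$ on $X$
such that $\phi_0$ lifts to an arc $\eta'$ on $X'$ with $\ord_{\eta'}\fm_y\ge M$.
\end{lem}
\begin{proof}
Replace $\rho(u)$ by $\rho(u^M)$.
Choose $M'\geq1$ such that $H^1(\mathbb{P}^1,\rho^*T_{X'}\otimes\OO(j))=0$ for all $j\ge M'-M-1$.

Let $B$ be the blow-up of the closed point of $\Spec L[[s,t]]$, and let $C$ be the exceptional curve.
Let $B_0$ and $B_\infty$ be the strict transforms of $\{t=0\}$ and $\{s=0\}$.
They are the fibers of $u=t/s\colon B\to\mathbb{P}^1$ over $0$ and $\infty$.
Put $Z:=M'C+MB_0+B_\infty$.
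Define a morphism $Z\to X'$ to be $\rho\circ u$ on $M'C$, the constant map to $y$ on $MB_0$, and $\eta$ on $B_\infty=\Spec L[[t]]$.
These maps agree on the scheme-theoretic intersections, where they are constant.

The obstruction to extending the morphism from $Z+jC$ to $Z+(j+1)C$ lies in
\[
H^1\bigl(C,\rho^*T_{X'}\otimes\OO_C(-Z-jC)\bigr).
\]
This group vanishes, since $\OO_C(-Z-jC)$ has degree $M'+j-M-1$.
We obtain a morphism to $X'$ from the formal completion of $B$ along $C$.
The global functions on this completion form the ring $L[[s,t]]$. As $X$ is affine, composition with $\mu$ gives a wedge $\phi$.

Its special arc is $\mu\circ\eta$.
At the point $C\cap B_0$ we have a morphism $\Spec L[[s,u]]\to X'$ that sends $\fm_y$ into $(u^M)$.
Substituting $u=t/s$ gives the lift $\eta'$ of $\phi_0$.
\end{proof}

\begin{prop}\label{prop:lci}
In Setting \ref{set}, suppose that $X$ satisfies condition (2) of Theorem \ref{thm:PIA}.
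Let $E$ be a prime divisor over $X$ with center $x$.
Let $\beta_0$ be a $k$-arc on $Y$ centered at $x$ whose generic point lies in $Y^\circ$.
Then $\beta_0(t^p)$ is adjacent to $E$ for all large $p$.
\end{prop}
\begin{proof}
For every prime divisor $P$ over $U$, we have $a_P(U)\ge a_P(X)>0$. Since $U$ is Gorenstein, it is canonical.
There is no $g$-exceptional divisor over $X_{\rm reg}$, so $g$ is an isomorphism over $X_{\rm reg}$.
Thus $g$ is a chart. As $g$ is proper, every nondegenerate arc is mild.

Take $\mu\colon X'\to X$ as in Subsection \ref{subsec:adj}, such that $\beta_0$ lifts to $X'$ and $E$ is a smooth divisor on $X'$.
Call a closed point $y\in\mu^{-1}(x)$ \textit{good} if there is $M$ such that
$\mu\circ\eta$ is adjacent to $E$ whenever it is nondegenerate and $\ord_\eta\fm_y\ge M$.

Every closed point $y\in E$ is good, with $M=2$.
Indeed, choose formal coordinates at $y$ in which $E$ is the first coordinate hyperplane.
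Take $w_2,\ldots,w_n$ algebraically independent over the field of definition of $\eta$,
and let $\phi$ be the image in $X$ of the wedge
\[
\eta(t)+(st,sw_2,\ldots,sw_n).
\]
Then $\phi_0$ is of type $E$, and the other $\phi_z$ are nondegenerate.

By Lemma \ref{lem:transport}, a point joined to a good point by a rational curve in $\mu^{-1}(x)$ is good.
By \cite{HM07}, the fibers of a resolution of a klt variety are rationally chain connected.
So every closed point of $\mu^{-1}(x)$ is good. Apply this to the center of the lift of $\beta_0$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Let $E$ be a prime divisor with center $x$ whose class is represented by an arc $\beta_0$ on $Y$.
Lift $\beta_0$ to a resolution of $Y$ and perturb it to high order. We may then assume that its generic point lies in $Y^\circ$.
Doing the same on $X$, we find for every $M$ an arc $\beta\equiv\beta_0\pmod{t^M}$ of the same class whose generic point lies in $X^\circ$.
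Proposition \ref{prop:quot} and Theorem \ref{thm:key} give
\[
\mld_x(Y,\fa\OO_Y)\le a_E(X,\fb).
\]
If $E$ computes $\mld_x(X,\fb)$, this inequality and Lemma \ref{lem:adj}(2) give \eqref{eq:main}.
This proves (1) and the sufficiency in (2).

Conversely, suppose that $(X,\fb)$ is log canonical at $x$ and that \eqref{eq:main} holds.
By Lemma \ref{lem:adj}(2), some $E_j$ computing $\mld_x(X,\fb)$ meets $Y'$.
Take an arc on $Y'$ transversal to $E_j$ at a point lying on no other component of $H$.
The $\Gamma$-cover is \'etale outside $H$, so this arc has the monodromy of $E_j$ by Abhyankar's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PIA}]
Work near $x$. Let $f_1,\ldots,f_c$ define $Y$, and let $f_1,\ldots,f_{c+1}$ define $D$.
Lift $\fa$ to an $\mathbb{R}$-ideal $\tilde\fa$ on $X$.
Lemma \ref{lem:adj}(2), applied to $Y\subset X$ and to $D\subset Y$, gives
\[
\mld_x\bigl(X,(f_1\cdots f_{c+1})\tilde\fa\bigr)\le\mld_x\bigl(Y,\fa\OO_Y(-D)\bigr)\le\mld_x(D,\fa\OO_D).
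\]
The outer terms are equal.
In case (1) this is Theorem \ref{thm:criterion} for $D\subset X$.
In case (2) it follows from Proposition \ref{prop:lci} and Theorem \ref{thm:key} for $D\subset X$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:minimal}]
By inversion of adjunction for log canonicity \cite{Kaw07}, we may assume that $(X,\fa\OO_X(-D))$ is log canonical.
We use the reduction to the canonical modification from \cite[Section 3]{NS26d}.

By the base point free theorem, $U\to X$ factors through a projective birational morphism $g\colon X^c\to X$,
where $K_{X^c}$ is $g$-ample and $U\to X^c$ is crepant.
So $X^c$ is canonical and satisfies condition (2) of Theorem \ref{thm:PIA}.
Write $K_{X^c}+B=g^*K_X$.
By the negativity lemma, $B$ is effective and its support contains the exceptional locus.

Since $(X^c,g^*D+B)$ is log canonical and $D$ is Cartier, $D^c:=g^*D$ has no exceptional component.
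So $D^c$ is a Cartier prime divisor, and it is Cohen--Macaulay.
A codimension one point of $D^c$ either lies outside the exceptional locus or lies in $\operatorname{Supp}B$.
In both cases $(X^c,D^c)$ is plt there. Hence $D^c$ is normal.

Let $E$ compute $\mld_x(X,\fa\OO_X(-D))$, and let $W\subset g^{-1}(x)\subset D^c$ be its center on $X^c$.
Regard the $\mathbb{Q}$-Cartier divisor $B$ as an $\mathbb{R}$-ideal, and let $\fa^c$ be its product with $\fa\OO_{X^c}$.
Apply Theorem \ref{thm:PIA} to $(X^c,\fa^c)$ and $D^c$ at a general closed point of $W$.
By \cite[Proposition 2.1]{Amb99}, each side of the resulting equality exceeds its value at the generic point of $W$ by $\dim W$.
So there is a divisor over $D^c$ with center $W$ whose log discrepancy with respect to $(D^c,\fa^c\OO_{D^c})$ is $a_E(X,\fa\OO_X(-D))$.
This pair is crepant over $(D,\fa\OO_D)$, which gives the inequality $\ge$ in Conjecture \ref{conj:PIA}.
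The other inequality is Lemma \ref{lem:adj}(2).
\end{proof}

\begin{cor}\label{cor:family}
Let $x\in X$ be a closed point of a normal $\mathbb{Q}$-Gorenstein variety with a crepant resolution,
or a reductive quotient singularity whose group is finite and generated by elements of age at most one.
Let $T$ be a variety, let $f_1,\ldots,f_c$ be functions on $X\times T$, and let $\mathfrak{A}$ be an $\mathbb{R}$-ideal sheaf on $X\times T$.
Suppose that for each closed point $p\in T$, the $f_i$ define a normal subvariety $Y_p\ni x$ of codimension $c$ and positive dimension,
with $\mathfrak{A}\OO_{Y_p}\ne0$.
Then $p\mapsto\mld_x(Y_p,\mathfrak{A}\OO_{Y_p})$ is lower semi-continuous.
\end{cor}
\begin{proof}
We have proved \eqref{eq:main} in both cases.
So the function is $p\mapsto\mld_x(X,\mathfrak{B}|_{X\times\{p\}})$, where $\mathfrak{B}=(f_1\cdots f_c)\mathfrak{A}$.
By \cite[Theorem 1.2]{Nak16}, such a function is lower semi-continuous
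whenever $X$ has a crepant resolution by a Deligne--Mumford stack.
\end{proof}

\begin{eg}
Conjecture \ref{conj:PIA} holds for every $D$ and every $\fa$ at the origin of the following varieties,
and of all normal complete intersections in them.
\begin{enumerate}
\item Varieties of square matrices of bounded rank, Pfaffian varieties, cones over Grassmannians,
and Gorenstein affine toric varieties with a fixed point and torsion-free class group.
Each is a quotient by a connected group acting freely in codimension one.
\item Quotients by finite symplectic reflection groups, whether or not they have a crepant resolution.
A symplectic reflection has age one.
\end{enumerate}
\end{eg}

\begin{eg}
The following example, of the kind found in \cite{NS26b}, shows how the condition of Theorem \ref{thm:criterion} can fail.
Let $G$ be generated by $\frac13(0,1,2,1,1)$, and let $Y$ be defined by $f=x_1^3+x_2^3+x_3^3$.
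The non-trivial elements have ages $\frac53$ and $\frac73$, so $\Pi=G$.
Along an arc twisted by either of them, the non-zero terms among $x_1^3,x_2^3,x_3^3$ have distinct orders modulo $3$.
So $Y$ represents only the trivial class.
Hence $\mld_x(Y)$ equals the minimal log discrepancy of $\{f=0\}\subset\mathbb{A}^5$ at the origin, which is $2$.
On the other hand, the weights $\frac13(3,1,2,1,1)$ give $\mld_x(X,(f))\le\frac53$.
\end{eg}

\begin{thebibliography}{EMY03}

\bibitem[Amb99]{Amb99} F. Ambro, \textit{On minimal log discrepancies}, Math. Res. Lett. \textbf{6} (1999), 573--580.

\bibitem[DL99]{DL99} J. Denef and F. Loeser, \textit{Germs of arcs on singular algebraic varieties and motivic integration}, Invent. Math. \textbf{135} (1999), 201--232.

\bibitem[DL02]{DL02} J. Denef and F. Loeser, \textit{Motivic integration, quotient singularities and the McKay correspondence}, Compositio Math. \textbf{131} (2002), 267--290.

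\bibitem[Dri]{Dri} V. Drinfeld, \textit{On the Grinberg--Kazhdan formal arc theorem}, arXiv:math/0203263.

\bibitem[EM04]{EM04} L. Ein and M. Musta\c{t}\u{a}, \textit{Inversion of adjunction for local complete intersection varieties}, Amer. J. Math. \textbf{126} (2004), 1355--1365.

\bibitem[EM09]{EM09} L. Ein and M. Musta\c{t}\u{a}, \textit{Jet schemes and singularities}, in: Algebraic geometry, Seattle 2005, Proc. Sympos. Pure Math. \textbf{80}, Part 2 (2009), 505--546.

\bibitem[EMY03]{EMY03} L. Ein, M. Musta\c{t}\u{a} and T. Yasuda, \textit{Jet schemes, log discrepancies and inversion of adjunction}, Invent. Math. \textbf{153} (2003), 519--535.

\bibitem[ER21]{ER21} D. Edidin and D. Rydh, \textit{Canonical reduction of stabilizers for Artin stacks with good moduli spaces}, Duke Math. J. \textbf{170} (2021), 827--880.

\bibitem[FP12]{FP12} J. Fern\'andez de Bobadilla and M. Pe Pereira, \textit{The Nash problem for surfaces}, Ann. of Math. \textbf{176} (2012), 2003--2029.

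\bibitem[GK00]{GK00} M. Grinberg and D. Kazhdan, \textit{Versal deformations of formal arcs}, Geom. Funct. Anal. \textbf{10} (2000), 543--555.

\bibitem[GNS]{GNS} Y. Gongyo, Y. Nakamura and K. Shibata, \textit{Lower semi-continuity of minimal log discrepancies implies precise inversion of adjunction for dlt pairs}, arXiv:2612.20564.

\bibitem[HM07]{HM07} C. D. Hacon and J. McKernan, \textit{On Shokurov's rational connectedness conjecture}, Duke Math. J. \textbf{138} (2007), 119--136.

\bibitem[IK03]{IK03} S. Ishii and J. Koll\'ar, \textit{The Nash problem on arc families of singularities}, Duke Math. J. \textbf{120} (2003), 601--620.

\bibitem[IR96]{IR96} Y. Ito and M. Reid, \textit{The McKay correspondence for finite subgroups of $\mathrm{SL}(3,\mathbb{C})$}, in: Higher-dimensional complex varieties (Trento, 1994), de Gruyter, 1996, 221--240.

\bibitem[Kaw07]{Kaw07} M. Kawakita, \textit{Inversion of adjunction on log canonicity}, Invent. Math. \textbf{167} (2007), 129--133.

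\bibitem[K+92]{K92} J. Koll\'ar et al., \textit{Flips and abundance for algebraic threefolds}, Ast\'erisque \textbf{211} (1992).

\bibitem[KM98]{KM98} J. Koll\'ar and S. Mori, \textit{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Lan]{Lan} A. Landi, \textit{Minimal log discrepancies are lower semicontinuous and bounded}, arXiv:2611.30971.

\bibitem[Liu]{Liu} J. Liu, \textit{Lower semicontinuity of minimal log discrepancies}, preprint, 2026.

\bibitem[LJ80]{LJ80} M. Lejeune-Jalabert, \textit{Arcs analytiques et r\'esolution minimale des singularit\'es des surfaces quasi-homog\`enes}, in: Lecture Notes in Math. \textbf{777}, Springer, 1980.

\bibitem[Lun75]{Lun75} D. Luna, \textit{Adh\'erences d'orbite et invariants}, Invent. Math. \textbf{29} (1975), 231--238.

\bibitem[Nak16]{Nak16} Y. Nakamura, \textit{On semi-continuity problems for minimal log discrepancies}, J. Reine Angew. Math. \textbf{711} (2016), 167--187.

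\bibitem[NS22]{NS22} Y. Nakamura and K. Shibata, \textit{Inversion of adjunction for quotient singularities}, Algebr. Geom. \textbf{9} (2022), 214--251.

\bibitem[NS25]{NS25} Y. Nakamura and K. Shibata, \textit{Inversion of adjunction for quotient singularities II: non-linear actions}, Algebr. Geom. \textbf{12} (2025), 443--496.

\bibitem[NS26a]{NS26a} Y. Nakamura and K. Shibata, \textit{Inversion of adjunction for quotient singularities III: semi-invariant case}, J. Lond. Math. Soc. \textbf{113} (2026), e70545.

\bibitem[NS26b]{NS26b} Y. Nakamura and K. Shibata, \textit{A counterexample to the PIA conjecture for minimal log discrepancies}, Duke Math. J. \textbf{175} (2026), 1715--1736.

\bibitem[NS26c]{NS26c} Y. Nakamura and K. Shibata, \textit{A characterization of virtually free actions via arc spaces and its application to the lower semi-continuity conjecture}, arXiv:2606.24592.

\bibitem[NS26d]{NS26d} Y. Nakamura and K. Shibata, \textit{Precise inversion of adjunction in dimension four}, arXiv:2611.38971.

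\bibitem[Sch05]{Sch05} H. Schoutens, \textit{Log-terminal singularities and vanishing theorems via non-standard tight closure}, J. Algebraic Geom. \textbf{14} (2005), 357--390.

\bibitem[Ser97]{Ser97} J.-P. Serre, \textit{Galois cohomology}, Springer, 1997.

\end{thebibliography}

\end{document}
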